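\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\qed}{\hfill$\square$\medskip}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Anti-selfdual Lagrangians: The optimal range of the variational principle for Navier-Stokes and other nonlinear evolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

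\section*{Abstract}
Ghoussoub's selfdual principle resolves evolutions driven by an anti-selfdual Lagrangian and a conservative operator $\Lambda$, provided that $\Lambda$ takes its values in the dual of the path space. We replace this requirement by an Osgood condition on the growth of $\Lambda$, and we show that the condition is optimal. For the three-dimensional Navier-Stokes equations with dissipation $(-\Delta)^\alpha$, the principle holds when $\alpha\ge 5/4$, even with a logarithmic loss, and it fails for a dense set of data when $1\le\alpha<5/4$. In particular, for the classical equations there are forces in $L^2(0,T;H^{-1})$ for which every Leray-Hopf solution violates the energy equality: a positive amount of energy concentrates at a point and disappears.

\tableofcontents

\section{Introduction}

The selfdual calculus of \cite{G2} solves a dissipative equation by showing that a non-negative functional attains the value zero. The nonlinear principle of Ghoussoub \cite[Theorem 3.2]{G3} brings conservative operators into this scheme. Its dynamic form \cite[Theorem 5.2]{G3} concerns an evolution triple $X\subset H\subset X^*$ and the functional
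\begin{equation}\label{I}
I(u)=\int_0^T L\big(t,u(t),\dot u(t)+\Lambda u(t)\big)\,dt+\ell\big(u(0),u(T)\big),
\end{equation}
where $L$ is anti-selfdual, $\ell$ is a selfdual boundary Lagrangian and $\ip{\Lambda x}{x}=0$. It states that $I$ has minimum zero, and that the minimizers solve
\begin{equation}\label{incl}
(-\dot u-\Lambda u,-u)\in\partial L(t,u,\dot u+\Lambda u).
\end{equation}
The restrictive hypothesis is that $\Lambda$ should map $\mathcal X_2=\{u\in L^2_X;\ \dot u\in L^2_{X^*}\}$ weakly continuously into $L^2_{X^*}$. Ghoussoub and Moameni \cite{GM} relaxed the continuity and the coercivity assumptions, but they too need $\Lambda u$ to lie in the dual of the path space. Their theorem covers the planar Navier-Stokes equations. In dimension three, where \cite[Example 5]{G3} had proposed the same resolution, they obtain for $f\in L^2_{X^*}$ only a weak solution with $I(u)\le0$.

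We determine how far the principle extends. For operators that act pointwise in time, Theorem \ref{main} proves it on $L^p_X$ as soon as, on bounded subsets of $H$,
\begin{equation}\label{osg}
\|\Lambda x\|_{X^*}\le C(1+\|x\|)^{p-1}\,\omega(1+\|x\|)\qquad\hbox{with}\qquad\int_1^\infty\frac{ds}{s\,\omega(s)}=\infty .
\end{equation}
Then $\Lambda u$ need not belong to the dual of $L^p_X$. For $p=2$, Proposition \ref{opt} gives a counterexample for every $\omega$ in our class whose integral converges.

This leaves the question of whether the special structure of the fluid equations rescues the principle beyond (\ref{osg}). We answer it for
\begin{equation}\label{NS}
\left\{\begin{array}{rcll}
\partial_tu+(u\cdot\nabla)u+\nu(-\Delta)^\alpha u+\nabla p&=&f&\hbox{on }(0,T)\times\Omega,\\
\dv u&=&0&\hbox{on }(0,T)\times\Omega,\\
u(0)&=&u_0&\hbox{on }\Omega,
\end{array}\right.
\end{equation}
on a bounded open set $\Omega\subset\R^3$, with Dirichlet conditions, $u_0\in L^2$ and $f\in L^2(0,T;H^{-\alpha})$. The principle holds for all data if $\alpha\ge5/4$ (Theorem \ref{pos}). If $1\le\alpha<5/4$, there is a dense set of data for which \emph{every Leray-Hopf solution violates the energy equality}. For these data $I$ has no zero on $\mathcal X_2$, and it takes negative values on the natural larger space (Theorem \ref{neg}).

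The closest earlier result is due to Cheskidov and Luo \cite{CL}. For $\alpha=1$ they produce an energy jump with $f\in L^{2-\varepsilon}_tH^{-1}_x$, and they leave open the Leray-Hopf class $L^2_tH^{-1}_x$. Anomalous dissipation in that class is also the open problem discussed in \cite{GHW}. Blow-up alone does not decide it. The singular solutions of \cite{GG} satisfy the energy equality, and in the blow-up with smooth force of \cite{OAI,LR} the energy of the collapsing core tends to zero (see \cite{PG}). Density of forces that produce blow-up is studied in \cite{CCN}. On the positive side, the exponent $5/4$ is due to Lions \cite{Li}, and logarithmic improvements for unforced smooth solutions are due to Tao \cite{T} and to Barbato, Morandin and Romito \cite{BMR}.

Our counterexample consists of a collapsing background, whose residual is the divergence of a stress, and of short waves which supply that stress. Cancelling a stress by oscillations goes back to convex integration \cite{DS}, and a temporal corrector appears in \cite{BV}. Doing so on a self-similar background with pulses amplified by the shear is the architecture of \cite{OAI,LR}. The waves are the classical Kelvin modes \cite{CC,LH}, with the transient growth found by Orr \cite{O}. We use no theorem from these papers. There are two new ingredients: a thin layer that collapses with constant energy under a stress almost orthogonal to its shear, and a pulse that transmits such a stress at almost no cost.

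The forces we construct depend on time and are singular at the collapse. We do not decide the energy equality for smooth, stationary or zero forces (see \cite{MT} for a recent preprint on the last case). Nor do we decide whether the unattained value zero is still the infimum of $I$ on $\mathcal X_2$.

Section 2 collects the properties of selfdual Lagrangians that we need. Section 3 contains the variational principle and its optimality, and Section 4 the results on Navier-Stokes evolutions. The layer is built in Section 5 and the waves in Section 6.

\section{Basic properties of anti-selfdual Lagrangians on path space}

Let $X\subset H\subset X^*$ be an evolution triple with $X$ separable and reflexive. The three norms are $\|\cdot\|$, $|\cdot|$ and $\|\cdot\|_*$. Fix $1<p<\infty$, with conjugate exponent $p'$.

\begin{definition}\rm
A measurable $L:[0,T]\times X\times X^*\to\R\cup\{+\infty\}$, convex and lower semi-continuous in $(x,q)$, is \emph{anti-selfdual} if $L^*(t,q,x)=L(t,-x,-q)$. A convex lower semi-continuous $\ell$ on $H\times H$ is a \emph{selfdual boundary Lagrangian} if $\ell^*(-a,b)=\ell(a,b)$.
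\end{definition}
Fenchel's inequality gives
\begin{equation}\label{fen}
L(t,x,q)\ge-\ip xq,\qquad L(t,x,q)\ge-L(t,0,0),\qquad \ell(a,b)\ge\tfrac12(|b|^2-|a|^2).
\end{equation}
Equality holds in the first of these exactly when $(-q,-x)\in\partial L(t,x,q)$. Put $\cL(u,q)=\int_0^TL(t,u,q)\,dt$ on $L^p_X\times L^{p'}_{X^*}$. We make the following assumptions, which for $p=2$ are implied by those of \cite[Theorem 5.2]{G3}.
\begin{description}
\item[(A1)] $u\mapsto\cL(u,0)$ is bounded on bounded subsets of $L^p_X$.
\item[(A2)] $H_\cL(0,v):=\sup_r\{\ip vr-\cL(0,r)\}\to+\infty$ as $\|v\|_{L^p_X}\to\infty$.
\item[(A3)] $\ell(a,b)\le C(1+|a|^2+|b|^2)$.
\end{description}
Conjugation commutes with integration \cite{R}, so $\cL$ is anti-selfdual as well. Define
\[
\mathcal A(u)=\{q;\ \cL(u,q)+\ip uq=0\},\qquad \mathcal C(b)=\{a;\ \ell(a,b)+\tfrac12|a|^2=\tfrac12|b|^2\}.
\]

\begin{lemma}\label{basic}
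The sublevel sets of $\cL$ are bounded and $\ell$ is bounded below. The sets $\mathcal A(u)$ and $\mathcal C(b)$ are non-empty and convex, and $\mathcal A$ is bounded on bounded sets. There is $c\in(0,1)$ such that $|a|^2\le(1-c)|b|^2+C$ for $a\in\mathcal C(b)$.
\end{lemma}
\pf Write $\cL(u,q)=\cL^*(-q,-u)$, and restrict the supremum to pairs $(y,0)$ or to pairs $(0,r)$. This gives $\cL(u,q)\ge R\|q\|-C_R$ for every $R$, and $\cL(u,q)\ge H_\cL(0,-u)$. In the same way (A3) gives $\ell(a,b)\ge\frac c2(|a|^2+|b|^2)-C$. All the bounds follow. By (\ref{fen}), both sets are sublevel sets of convex functions.

The convex function $\varphi(y)=\inf_q\{\cL(y,q)+\ip uq\}$ is bounded above on bounded sets, and $\varphi(u)\ge0$. So it has a subgradient $-q$ at $u$. Since $\varphi^*(-q)=\cL(u,q)$, we get $\cL(u,q)+\ip uq=-\varphi(u)\le0$, that is $q\in\mathcal A(u)$. Finally let $F(b)=\min_a\{\ell(a,b)+\frac12|a|^2\}$. Fenchel's formula gives $F^*(b)=\min_a\{\ell^*(-a,b)+\frac12|a|^2\}=F(b)$. Hence $F(b)=\frac12|b|^2$, and $\mathcal C(b)\ne\emptyset$.\qed

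\begin{definition}\rm
A \emph{gauge} is a non-decreasing $\omega:[1,\infty)\to[1,\infty)$ such that $\omega(s)/\sqrt s$ is non-increasing. A family $\Lambda_t:X\to X^*$, measurable in $t$, is \emph{regular conservative} if each $\Lambda_t$ is sequentially weak-to-weak continuous and $\ip{\Lambda_tx}x=0$. It has \emph{growth} $\omega$ if for every $R$ there is $C_R$ such that
\[
\|\Lambda_tx\|_*\le C_R(1+\|x\|)^{p-1}\omega(1+\|x\|)\qquad\hbox{whenever }|x|\le R .
\]
\end{definition}
We write $\Lambda u(t)=\Lambda_t(u(t))$. The natural domain of (\ref{I}) is
\[
\cW=\{u\in L^p_X\cap C_w([0,T];H);\ \Lambda u\in L^1_{X^*},\ \dot u+\Lambda u\in L^{p'}_{X^*}\},
\]
and we set $I=+\infty$ elsewhere. If $\Lambda$ has growth $\omega$, the condition $\Lambda u\in L^1_{X^*}$ is automatic.

\section{A nonlinear variational principle under an Osgood condition}

\begin{theorem}\label{main}
Assume (A1)--(A3). Let $\Lambda$ be regular conservative with growth $\omega$, where $\int_1^\infty\frac{ds}{s\omega(s)}=\infty$. Then the infimum of $I$ on $\cW$ is zero and is attained. Every minimizer $u$ belongs to $C([0,T];H)$, solves (\ref{incl}) for almost every $t$, and satisfies
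\[
\ell(u(0),u(T))=\tfrac12(|u(T)|^2-|u(0)|^2),\qquad |u(t)|^2=|u(0)|^2-2\int_0^tL(s,u,\dot u+\Lambda u)\,ds .
\]
\end{theorem}
The proof rests on the following chain rule, in which $\dot u$ and $\Lambda u$ cannot be paired separately with $u$.

\begin{lemma}\label{chain}
Let $\Lambda$ be as in Theorem \ref{main}, $u\in\cW$ and $q=\dot u+\Lambda u$. Then for all $t$,
\[
\tfrac12|u(t)|^2-\tfrac12|u(0)|^2=\int_0^t\ip qu\,ds .
\]
\end{lemma}
\pf For $\mu\ge1$ and $x\in X^*$ put $E_\mu(x)=\max_{\|y\|\le\mu}\{\ip xy-\frac12|y|^2\}$. This function is $\mu$-Lipschitz on $X^*$, and $E_\mu(x)\uparrow\frac12|x|^2$ for $x\in H$. If $\|x\|\le\mu$, the maximum is attained at $y=x$.

The path $u$ is absolutely continuous in $X^*$, so $E_\mu(u)$ is absolutely continuous. Let $t$ be an interior point where both are differentiable, and let $y$ be the maximizer for $u(t)$. The function $s\mapsto E_\mu(u(s))-\ip{u(s)}y$ is minimal at $s=t$. Hence $\frac d{dt}E_\mu(u)=\ip{q-\Lambda u}y$. Since $\Lambda$ is conservative,
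\[
\Big|\frac d{dt}E_\mu(u)-\ip qu\Big|\le{\bf 1}_{\{\|u\|>\mu\}}\big(2\|q\|_*\|u\|+\mu\|\Lambda u\|_*\big).
\]
The integral of the first term tends to zero as $\mu\to\infty$. Call $F(\mu)$ the integral of the second, and put $n(t)=1+\|u(t)\|$. As $\omega(n)/\omega(\mu)\le(n/\mu)^{1/2}$ for $\mu\le n$,
\[
\int_1^\infty\frac{F(\mu)\,d\mu}{\mu\,\omega(\mu)}\le C\int_0^Tn^{p-1}\int_1^{n}\frac{\omega(n)}{\omega(\mu)}\,d\mu\,dt\le2C\int_0^Tn^p\,dt<\infty .
\]
The Osgood condition forces $F(\mu)\to0$ along some sequence $\mu\to\infty$.\qed

\noindent{\bf Proof of Theorem \ref{main}:} For $u\in\cW$, the lemma gives
\[
I(u)=\int_0^T\big[L(t,u,q)+\ip uq\big]dt+\big[\ell(u(0),u(T))-\tfrac12|u(T)|^2+\tfrac12|u(0)|^2\big].
\]
Both brackets are non-negative. So $I\ge0$, and a zero of $I$ has all the stated properties; it is continuous because it is weakly continuous and has a continuous norm. It remains to find $u\in\cW$ with $I(u)\le0$.

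Let $X_n$ be increasing finite-dimensional subspaces whose union is dense in $X$. Define $\pi_n:X^*\to X_n$ by $(\pi_nq,y)_H=\ip qy$ for $y\in X_n$. For $v\in C([0,T];X_n)$, let $S(v)$ be the set of paths
\[
t\mapsto\pi_na+\int_0^t\pi_n(q-\Lambda v)\,ds,\qquad a\in\mathcal C(v(T)),\quad q\in\mathcal A(v).
\]
By Lemma \ref{basic} and weak lower semi-continuity, $S$ has non-empty convex values and a closed graph, and it maps bounded sets to relatively compact sets. By the Leray-Schauder alternative \cite{GD}, such a map has a fixed point if the solutions of $u\in\lambda S(u)$, $0<\lambda\le1$, form a bounded set. For such a solution,
\[
\tfrac12\tfrac d{dt}|u|^2=\lambda\ip qu=-\lambda L(t,u,q)\le L(t,0,0),\qquad |u(0)|^2\le|a|^2\le(1-c)|u(T)|^2+C .
\]
These inequalities bound $\sup_t|u(t)|$ independently of $\lambda$ and $n$. We obtain $u_n$, $q_n$ and $a_n$ with
\begin{equation}\label{gal}
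\cL(u_n,q_n)+\ell(a_n,u_n(T))=\tfrac12|\pi_na_n|^2-\tfrac12|a_n|^2\le0 .
\end{equation}
By Lemma \ref{basic} we may assume that $u_n\rightharpoonup u$ in $L^p_X$, $q_n\rightharpoonup q$ in $L^{p'}_{X^*}$ and $a_n\rightharpoonup a$ in $H$. The $\Lambda u_n$ are bounded in $L^r_{X^*}$ for $r=p/(p-\frac12)>1$. So the functions $(u_n(t),y)_H$ are equicontinuous for $y\in\bigcup X_m$. Hence $u\in C_w([0,T];H)$, $u(0)=a$, and $u_n(t)\rightharpoonup u(t)$ in $H$ for every $t$.

Fix $M$ and $t$. Along the indices with $\|u_n(t)\|\le M$, this weak convergence holds in $X$. Moreover, $\{t;\ \|u_n(t)\|>M\}$ has measure at most $CM^{-p}$. Therefore $\ip{\Lambda u_n}y\to\ip{\Lambda u}y$ in measure, and in $L^1$ by Vitali's theorem. Thus $\dot u+\Lambda u=q$. Passing to the limit in (\ref{gal}) gives $I(u)\le0$.\qed

\subsection*{Example 1: The Osgood condition is optimal}
Let $p=2$, let $X$ be a Hilbert space with Riesz isomorphism $A:X\to X^*$, and let $\nu>0$. To data $u_0\in H$ and $f\in L^2_{X^*}$ we associate
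\[
L(t,x,q)=\frac\nu2\|x\|^2-\ip{f(t)}x+\frac1{2\nu}\|f(t)-q\|_*^2,\qquad \ell(a,b)=\tfrac12(|b|^2-|a|^2)+|a-u_0|^2 .
\]
These satisfy (A1)--(A3), and the problem to be solved is
\begin{equation}\label{eq}
\dot u+\Lambda u+\nu Au=f,\qquad u(0)=u_0 .
\end{equation}
On $\cW$ we have
\begin{equation}\label{quad}
I(u)=\frac1{2\nu}\int_0^T\|\dot u+\Lambda u+\nu Au-f\|_*^2\,dt+|u(0)-u_0|^2-\mathcal D(u),
\end{equation}
where $\mathcal D(u)=\int_0^T\ip{\dot u+\Lambda u}u\,dt+\frac12|u(0)|^2-\frac12|u(T)|^2$ is the energy defect.

\begin{proposition}\label{opt}
Let $\omega$ be a gauge with $\int_1^\infty\frac{ds}{s\omega(s)}<\infty$. There are a Hilbert triple, a regular conservative $\Lambda$ of growth $\omega$, and data, such that (\ref{eq}) has exactly one solution $u\in\cW$, and $I(u)=-\frac12$.
\end{proposition}
\pf Take $H=\ell^2$, $\|x\|^2=\sum4^nx_n^2$ and $r_n=4^n\omega(2^n)$. Let $t_1=0$, $t_{n+1}=t_n+\pi/(2r_n)$ and $T=\lim t_n$. For $t_n\le t<t_{n+1}$ put
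\[
\Lambda_tx=r_n\rho^2(x_{n+1}e_n-x_ne_{n+1}),\qquad u(t)=\cos(r_n(t-t_n))e_n+\sin(r_n(t-t_n))e_{n+1},
\]
where $\rho^2=x_n^2+x_{n+1}^2$. We have $\|\Lambda_tx\|_*\le2^n\rho^3\omega(2^n)$, $\|x\|\ge2^n\rho$ and $\omega(2^n)\le\max(1,\rho^{-1/2})\,\omega(1+2^n\rho)$. So $\Lambda$ has growth $\omega$. Also $\dot u+\Lambda u=0$, and $\int\|u\|^2dt\le C\sum1/\omega(2^n)<\infty$. With $u(T)=0$, the path $u$ lies in $\cW$ and solves (\ref{eq}) for $f=\nu Au$ and $u_0=e_1$. Its defect is $\frac12$. On each $[0,t_n]$, $\Lambda_t$ is Lipschitz on bounded subsets of $H$, so uniqueness follows from Gronwall's lemma.\qed

\section{Navier-Stokes evolutions}

Let $\Omega\subset\R^3$ be a non-empty bounded open set. Let $\mathcal V$ be the space of smooth divergence-free fields with compact support in $\Omega$, extended by zero. Let $H$ be its closure in $L^2$, and for $\alpha\ge1$ let $X_\alpha$ be its closure for the norm of $\dot H^\alpha(\R^3)$. Thus $X_1$ is the usual space for the no-slip condition. Let $X_{\log}$ be the closure for the weaker norm
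\[
\|u\|^2=\int_{\R^3}\frac{|k|^{5/2}}{\log(e+|k|)}|\hat u(k)|^2\,dk .
\]
Each of these spaces embeds compactly in $L^4$. So $\ip{\Lambda u}y=-\int u\otimes u:\nabla y$ defines a regular conservative operator on each, with $\|\Lambda u\|_*\le C\|u\|^2$. For $X=X_\alpha$, equation (\ref{eq}) is the weak form of (\ref{NS}), and $I$ is given by (\ref{quad}).

A \emph{Leray-Hopf solution} is a solution $u\in\cW$ of (\ref{eq}) such that, for all $t$,
\begin{equation}\label{EI}
\tfrac12|u(t)|^2+\nu\int_0^t\|u\|^2ds\le\tfrac12|u_0|^2+\int_0^t\ip fu\,ds .
\end{equation}
Such solutions exist for all data, by the classical Galerkin argument \cite{Li}.

\subsection*{Example 2: Critical and logarithmically supercritical dissipation}

\begin{theorem}\label{pos}
Let $X=X_{\log}$, or $X=X_\alpha$ with $\alpha\ge5/4$. For all $(u_0,f)\in H\times L^2_{X^*}$, the infimum of $I$ on $\cW$ is zero, and the minimizers are exactly the solutions of (\ref{eq}) in $\cW$. Minimizers exist, and all of them satisfy (\ref{EI}) with equality.
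\end{theorem}
\pf Since $X_\alpha\subset X_{\log}$, it suffices to show that $\Lambda$ has growth $\log(e+s)$ on $X_{\log}$. Let $|u|\le R$, $s=1+\|u\|$ and $M=s^8$. Split $u$, and a test field $y$ of norm one, at frequency $M$. As $X_{\log}\subset H^{9/8}$,
\[
\Big|\int u\otimes u:\nabla y_{>M}\Big|\le\|u\|_{L^4}^2\|\nabla y_{>M}\|_{L^2}\le Cs^2M^{-1/8}=Cs .
\]
For the low frequencies we use H\"older's inequality with exponents $\frac{24}7,\frac{24}7,\frac{12}5$, and then Sobolev's inequality:
\[
\Big|\int u\otimes u:\nabla y_{\le M}\Big|\le C\|u\|_{\dot H^{5/8}}^2\|y_{\le M}\|_{\dot H^{5/4}}\le C\big(R\|u_{\le M}\|_{\dot H^{5/4}}+s^2M^{-1}\big)\log^{1/2}(e+M).
\]
The right side is at most $C_R\,s\log(e+s)$. Now apply Theorem \ref{main}, Lemma \ref{chain} and (\ref{quad}).\qed

\subsection*{Example 3: Loss of energy below the exponent $5/4$}
Say that $(u_0,f)$ \emph{loses the energy} $E/2>0$ at a time $T_*\in(0,T)$ if all its Leray-Hopf solutions coincide on $[0,T_*]$, are smooth on $[0,T_*)$, and satisfy
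\begin{equation}\label{loss}
\tfrac12|u(T_*)|^2+\nu\int_0^{T_*}\|u\|^2dt=\tfrac12|u_0|^2+\int_0^{T_*}\ip fu\,dt-\frac E2 .
\end{equation}

\begin{theorem}\label{neg}
Let $X=X_\alpha$ with $1\le\alpha<5/4$, and let $\nu,T>0$.
\begin{enumerate}
\item The data that lose energy are dense in $H\times L^2_{X^*}$, and some of them have $u_0=0$.
\item For all $E,\varepsilon>0$ there are data that lose the energy $E/2$, with $\big||u_0|^2-E\big|\le\varepsilon$, $\|f\|_{L^2_{X^*}}\le\varepsilon$ and $u(T_*)=0$.
\item If $(u_0,f)$ loses the energy $E/2$, then $I$ has no zero on $\mathcal X_2$, and $\inf_{\cW}I\le-E/2$.
\end{enumerate}
\end{theorem}
We deduce this from a statement on approximate Euler flows, which is proved in Sections 5 and 6. Write $\cE(u)=\partial_tu+(u\cdot\nabla)u$, and let $\PP$ be the Leray projection on $\R^3$.

\begin{proposition}\label{collapse}
Let $1\le\alpha<5/4$ and $E,\varepsilon>0$, and let $B$ be a ball with centre $x_0$. There are $T_*\in(0,\varepsilon)$ and a smooth divergence-free field $\mathsf u$ on $\R^3\times[0,T_*)$, supported in a fixed compact subset of $B$, such that
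\[
\int_0^{T_*}\Big(\|\mathsf u\|_{\dot H^\alpha}^2+\|\PP\cE(\mathsf u)\|_{\dot H^{-\alpha}}^2\Big)dt\le\varepsilon,\qquad\sup_t\big|\|\mathsf u(t)\|_{L^2}^2-E\big|\le\varepsilon .
\]
As $t\uparrow T_*$, $\mathsf u(t)\rightharpoonup0$ in $L^2$, and $|\mathsf u(x,t)|^2dx$ converges weakly to $E\delta_{x_0}$.
\end{proposition}

\noindent{\bf Proof of Theorem \ref{neg}:} Let $(u_0',f')$ be any data, and let $\bar u\in\mathcal V$ be close to $u_0'$. Take $\mathsf u$ from Proposition \ref{collapse}, in a ball of $\Omega$ disjoint from the support of $\bar u$. Put $u=\bar u+\mathsf u$ on $[0,T_*)$ and $u_0=u(0)$. Put $f=\dot u+\Lambda u+\nu Au$ on $[0,T_*)$, and $f=f'$ afterwards. The supports are disjoint, so on $[0,T_*)$
\[
f=(\Lambda\bar u+\nu A\bar u)+\PP\cE(\mathsf u)+\nu A\mathsf u\quad\hbox{in }X^*.
\]
Hence $f\in L^2_{X^*}$. If $E$ and $\varepsilon$ are small, $(u_0,f)$ is close to $(u'_0,f')$.

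Let $\tilde u$ be a Leray-Hopf solution for $(u_0,f)$. For $t<T_*$, test the equation for $\tilde u$ with $u$ and the equation for $u$ with $\tilde u$. Together with (\ref{EI}) this gives the usual estimate
\[
\tfrac12|\tilde u(t)-u(t)|^2\le\int_0^t\|\nabla u\|_{L^\infty}|\tilde u-u|^2ds .
\]
So $\tilde u=u$ on $[0,T_*)$, and $\tilde u(T_*)=\bar u$ by weak continuity. The energy equality holds before $T_*$, and $|u(t)|^2\to|\bar u|^2+E$. This proves (\ref{loss}), and hence the density. The choice $\bar u=0$, $f'=0$ gives (2). If we also multiply $\mathsf u$ by a smooth function of $t$ which is $0$ near $0$ and $1$ near $T_*$, we get data with $u_0=0$.

For (3), note that paths in $\mathcal X_2\cap\cW$ obey the classical chain rule, so that $\mathcal D=0$ on them. By (\ref{quad}), a zero of $I$ in $\mathcal X_2$ would be a solution with equality in (\ref{EI}) at all times. This contradicts (\ref{loss}). Finally, continue the solution on $[0,T_*]$ by a Leray-Hopf solution starting from $u(T_*)$. The resulting path has $I=-\mathcal D\le-E/2$.\qed

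\section{A self-similar layer}

The Euler equations are reversible. We therefore construct a flow that expands from a point at $t=0$, and we reverse time at the end. Points of $\R^3$ are written $(x,z)$, with $x\in\R^2=\mathbb C$. For a small $\gamma\in(0,\frac1{10})$, to be chosen last, put
\begin{equation}\label{par}
\kappa=\frac{1-5\gamma}{2\alpha},\qquad\beta=\frac{2-\kappa}4,\qquad\hbox{so that}\quad\kappa=2-4\beta,\quad\lim_{\gamma\to0}(\kappa-\beta)=\frac{5-4\alpha}{8\alpha}>0 .
\end{equation}
The layer has width $t^\beta$, thickness $t^\kappa$ and speed $t^{\beta-1}$, so its energy is of order one. The last inequality in (\ref{par}) says that it is thin. From now on, multiplicative constants may depend on $\gamma$, but \emph{the exponents in our estimates do not}.

For a horizontal field $v(x,z,t)\in\R^2$, put
\[
w=-\int_0^z\dv_xv\,dz',\qquad Dv=\partial_tv+(v\cdot\nabla_x)v+w\,\partial_zv .
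\]

\begin{lemma}\label{layer}
There are $E_0>0$ and a smooth horizontal field $v$ on $\R^3\times(0,\infty)$, with $\dv_xv$ even in $z$, which have the following properties. For $0<\tau\le1$, let $\eta=\tau^\gamma$ and $v^\tau(x,z,t)=\tau^{1-\beta}v(\tau^\beta x,\tau^\kappa z,\tau t)$. Then, for $1\le t\le2$:
\begin{enumerate}
\item $Dv^\tau=\partial_z\sigma$, where $v^\tau$ and $\sigma$ are supported in a compact set independent of $\tau$;
\item $|\sigma|\le C$, and derivatives of order $m\ge0$ satisfy $|\partial^mv^\tau|\le C_m\eta^{-m}$ and $|\partial^m\sigma|\le C_m\eta^{-m-2}$;
\item $\int|\sigma\cdot\partial_zv^\tau|\,dx\,dz\le C\eta$ and $\int|v^\tau|^2dx\,dz=E_0+O(\eta)$.
\end{enumerate}
\end{lemma}
\pf \emph{Construction.} The flow consists of two mirror-image layers, spiralling in opposite senses and separated by fluid at rest. Define $c,c_1>0$ and $\lambda\in\mathbb C$ by
\[
\beta c^2=1-\beta,\qquad\beta c_1^2=1-\beta+\gamma,\qquad\lambda=\beta(1+ic).
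\]
Take a non-zero $K_0\ge0$ in $C_c^\infty(0,\infty)$. Take $\chi_0\in C_c^\infty(0,\infty)$, with values in $[0,1]$ and equal to $1$ near the support of $K_0$. With $r=|x|$, put
\begin{gather*}
K=t^\kappa K_0(r/t^\beta),\qquad\chi=\chi_0(r/t^\beta),\qquad\delta=t^{\kappa+\gamma},\\
j=2(1-\beta)K/t,\qquad G=r^{\kappa/\beta}+\int_t^\infty j(x,t')\,dt' .
\end{gather*}
The function $G$ is smooth and positive for $x\ne0$, and has the form $t^\kappa G_0(r/t^\beta)$. Moreover,
\begin{equation}\label{mass}
\partial_tG=-j,\qquad\partial_tK+\dv_x(K\lambda x/t)=j .
\end{equation}
The circle $\{g\in\mathbb C;\ |2(1-\beta)g-ic|=c\}$ passes through $0$ and $1+ic$. Let $\Gamma$ be a smooth path on this circle, equal to $0$ on $(-\infty,0]$ and to $1+ic$ on $[1,\infty)$. Next choose a smooth $Q_0:\R\to\mathbb C$, equal to $1+ic$ on $(-\infty,0]$ and to $0$ near $+\infty$, and a constant $C_1$, such that
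\begin{gather*}
\int_0^1\re\Gamma+\int_0^\infty\re Q_0=0,\qquad\int_0^1(\re\Gamma)^2+\int_0^\infty(\re Q_0)^2=C_1-2,\\
\int_0^1(\im\Gamma)^2+\int_0^\infty(\im Q_0)^2=c_1^2C_1 .
\end{gather*}
To do so, arrange the first identity, add a real bump of mean zero to make $C_1$ large, and then add an imaginary bump. Take real $p_1,p_2\in C_c^\infty(0,\infty)$, with supports disjoint from each other and from that of $Q_0$, such that $\int p_1=C_1$, $\int p_2=0$ and $\int p_1^2=\int p_2^2=1$. Let $Q=\chi Q_0+\chi^2p_1+\chi\sqrt{2-\chi^2}\,p_2$. For $z\ge0$ define
\[
g=\chi\,\Gamma\Big(\frac{z-G}\delta\Big)+Q\Big(\frac{z-G-\delta-K}\delta\Big)-\chi(1+ic).
\]
Extend it by $g(x,-z,t)=\overline{g(x,z,t)}$, and put $v=\beta xg/t$, using complex multiplication.

Going up from $z=0$, we meet a \emph{gap} where $v=0$, a \emph{lower sheet} of thickness $\delta$, a \emph{core} of thickness $K$ where $v=\lambda x/t$, and an \emph{upper sheet} of thickness $O(\delta)$. The field $v^\tau$ is given by the same formulas with $\delta=\eta t^{\kappa+\gamma}$. We work with it from now on and drop the superscript. The bounds on $v$ are clear. So is the formula for the energy, since $t^{-2}\int r^2K\,dx$ is constant.

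\emph{Momentum balance.} By the choice of $Q$,
\[
\int_0^\infty\re g\,dz=\int_0^\infty(\re g)^2dz=K+C_1\delta\chi^2,\qquad\int_0^\infty(\im g)^2dz=c^2K+c_1^2C_1\delta\chi^2 .
\]
Put $m=\int_\R v\,dz$ and $S=\int_\R v\otimes v\,dz$. Integration by parts gives $\int_\R Dv\,dz=\partial_tm+\dv_xS$. In polar coordinates, $m_\theta=S_{r\theta}=0$ by symmetry. The triple $(m_r,S_{rr},S_{\theta\theta})$ is a sum of two triples of the form $\tilde K\,(\beta r/t,\ \beta^2r^2/t^2,\ \tilde c^2\beta^2r^2/t^2)$, with $\tilde K=t^{\tilde\kappa}\tilde K_0(r/t^\beta)$. For such a triple,
\[
\partial_tm_r+\frac1r\partial_r(rS_{rr})-\frac{S_{\theta\theta}}r=\frac{\beta r\tilde K}{t^2}\big(\tilde\kappa-1+3\beta-\beta\tilde c^2\big).
\]
This vanishes in both cases, namely $(\tilde\kappa,\tilde c)=(\kappa,c)$ and $(\kappa+\gamma,c_1)$. Therefore $\sigma=-\int_z^\infty Dv\,dz'$ has compact support. The bounds on its derivatives follow from those on $v$.

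\emph{The stress.} By symmetry it suffices to treat $z\ge0$. Given a surface $z=Y(x,t)$, let primes denote derivatives at fixed $z-Y$, and put $w_Y=w-\partial_tY-v\cdot\nabla_xY$. Then
\[
Dv=\partial'_tv+(v\cdot\nabla')v+w_Y\partial_zv,\qquad\partial_zw_Y=-\dv'v .
\]
If $Y$ is the bottom of a sheet, the primed derivatives of $v$ are $O(1)$ in that sheet, while $\partial_zv=O(1/\eta)$.

In the gap $w=0$. So $w_G=j$ at $z=G$, and $w_G=j+O(\eta)$ in the lower sheet. Thus $Dv=j\,\partial_zv+O(1)$ there. In the core, $Dv=\lambda(\lambda-1)x/t^2$ and $\dv'v=2\beta/t$. For $Y=G+\delta+K$, the value of $w_Y$ at $z=Y$ is therefore
\[
j-2\beta K/t-\partial_tK-(\lambda x/t)\cdot\nabla_xK+O(\eta)=O(\eta),
\]
by (\ref{mass}). Hence $w_Y=O(\eta)$ and $Dv=O(1)$ in the upper sheet.

Now integrate downwards. We find $\sigma=O(\eta)$ in the upper sheet. In the lower sheet, using $\beta c^2=1-\beta$ and the fact that $\chi=1$ where $K\ne0$,
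\[
\sigma=-\frac{K\lambda(\lambda-1)x}{t^2}+j\Big(v-\frac{\lambda x}t\Big)+O(\eta)=\frac{\beta Kx}{t^2}\big(2(1-\beta)\Gamma-ic\big)+O(\eta).
\]
There $\partial_zv=\beta x\chi\Gamma'/(t\delta)$, and the tangent $\Gamma'$ is orthogonal to the radius $2(1-\beta)\Gamma-ic$. So $\sigma\cdot\partial_zv=O(1)$ in both sheets. They have thickness $O(\eta)$, and $\partial_zv=0$ elsewhere, which proves (3). The same integration shows that $\sigma$ is bounded.\qed

\section{Shear waves and the concentration of energy}

The stress $\sigma$ is too large to be included in the force. It will be supplied by waves. The next lemma says that a Kelvin wave on a shear $s$ transmits a stress $\sigma^0$ at a cost which is essentially $|\sigma^0\cdot s|$.

\begin{lemma}\label{pulse}
Let $0<\eta\le1$, and let $\sigma^0,s^0\in\R^2$ satisfy $0<|\sigma^0|\le C$ and $|s^0|\le C/\eta$. There are $\theta\le1/\eta$, $k>0$, a unit vector $e\in\R^2$, and smooth functions $b,\mathsf r\in\R^3$ and $\pi\in\R$ of $(t,s)$, for $|s-s^0|\le\eta$, with the following properties. They vanish for $|t|\ge\theta$. With $\xi(t,s)=k(e,-t\,e\cdot s)$,
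\begin{equation}\label{amp}
b\cdot\xi=0,\qquad\partial_tb+b_3\,(s,0)=\pi\xi+\mathsf r,\qquad\frac12\int b_3\,(b_1,b_2)\,dt=-\sigma^0 .
\end{equation}
For $|t|\le\theta$, $|\xi(t,s)|$ is comparable to $q(t):=|\xi(t,s^0)|$, and
\begin{equation}\label{cost}
\int\Big(q^{2\alpha}\sup_s|b|^2+q^{-2\alpha}\sup_s|\mathsf r|^2\Big)dt\le C\big(|\sigma^0\cdot s^0|+\eta|\sigma^0|\big).
\end{equation}
Finally, $k$, $1/k$ and each derivative of $b,\mathsf r,\pi$ are bounded by a constant times a fixed power of $1/\eta$.
\end{lemma}
\pf Use horizontal coordinates with $e_2=\sigma^0/|\sigma^0|$, and take $e=e_1$. Put
\[
\theta=\frac1{|s_2^0|+\eta},\qquad m=1+|s^0_1|\theta,\qquad(km)^{2\alpha}=\frac1\theta,
\]
\[
B_3=\frac m{1+s_1^2t^2},\qquad B_1=s_1tB_3,\qquad B_2=-1-s_2\int_0^tB_3\,dt' .
\]
Direct differentiation shows that $B\cdot\xi=0$ and that $\partial_tB+B_3(s,0)$ is parallel to $\xi$.

Since $|s-s^0|\theta\le1$, the numbers $1+|s_1t|$ and $1+|s_1^0t|$ are comparable for $|t|\le\theta$. This gives the claim on $|\xi|$. It also shows that $\int_0^{\theta/2}B_3$ and $\int_0^\theta B_3$ are comparable to $\theta$. As $|s_2|\theta\le1$, we get $|B_2|\le C$, and so $|B|\le Ckm/q$.

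Let $\zeta\in C_c^\infty(-1,1)$ be even and equal to $1$ on $[-\frac12,\frac12]$. Put $b=a\,\zeta(t/\theta)B$ and $\mathsf r=a\,\theta^{-1}\zeta'(t/\theta)B$, where
\[
a(s)^2=2|\sigma^0|\Big/\int\zeta(t/\theta)^2B_3\,dt\ \le\ C|\sigma^0|/\theta .
\]
The functions $B_1$ and $B_2+1$ are odd in $t$, and $B_3$ is even, so (\ref{amp}) holds. Since $\alpha\ge1$ and $q\le Ckm$, we have $q^{2\alpha}|B|^2\le C(km)^{2\alpha}=C/\theta$. Where $\zeta'\ne0$, $q$ is comparable to $km$, so $q^{-2\alpha}\theta^{-2}|B|^2\le C/\theta$ as well. The left side of (\ref{cost}) is thus at most $C|\sigma^0|/\theta$, as required. The last assertion follows from the formulas.\qed

\subsection*{Rescaling a dyadic time interval}
Fix a small $\tau$ and put
\[
\eta=\tau^\gamma,\qquad h=\tau^{\kappa-\beta},\qquad\mu=\eta^5h,\qquad N=\mu^{-1/(2\alpha)},\qquad[F]_m=h\|F\|_{\dot H^m(\R^3)} .
\]
On the time interval $[\tau,2\tau]$, measure length in units of $\tau^\kappa$, time in units of $h\tau$, and velocity in units of $\tau^{\beta-1}$. This is a symmetry of the Euler equations, and the interval becomes $[1/h,2/h]$. By (\ref{par}), $\tau^{1-2\alpha\kappa}=\eta^5$. It follows that $\|u\|_{L^2}$ becomes $[u]_0$. For a velocity $u$ and a force $F$, the integral $\int(\|u\|_{\dot H^\alpha}^2+\|F\|^2_{\dot H^{-\alpha}})\,dt$ becomes
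\begin{equation}\label{K}
\mathcal K=\int_{1/h}^{2/h}\big(\mu[u]_\alpha^2+\mu^{-1}[F]_{-\alpha}^2\big)dt .
\end{equation}
The layer becomes $V=(v^\tau(y),0)$, where $y=(hx,z,ht)$ are the \emph{slow variables}. Both $V$ and $\sigma(y)$ are supported inside a slab $\Sigma=\{|x|\le R/h,\ |z|\le R\}$, with $R$ fixed. Note that
\begin{equation}\label{N}
N^{-1}\le h^{2/5},\qquad hN\le\eta^{-5/2}h^{1/2}.
\end{equation}

A \emph{symbol} is a smooth function of $(y,t)$ whose derivatives in these variables are bounded on $\Sigma$ by $C\eta^{-C'}$. Here $C'$ depends only on the order of the derivative, and only a fixed finite number of derivatives is used. We write $O_*(\epsilon)$ for $\epsilon$ times a symbol, and also for a number bounded by $C\eta^{-C'}\epsilon$. The operator $\nabla_x$ sends $O_*(1)$ to $O_*(h)$.

\begin{lemma}\label{norms}
Let $F$ be supported in $\Sigma$.
\begin{enumerate}
\item We have $[F]_{-\alpha}\le Ch^{1/2-\alpha}[F]_0$ and $[\partial_zF]_{-\alpha}\le C[F]_0$.
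\item Suppose that $F$ and $\nabla\varphi$ are symbols, with $\varphi$ real. Suppose that $|\nabla\varphi|$ is comparable on the support of $F(\cdot,t)$ to a number $q$, where $q+1/q=O_*(1)$. Then for $m=\pm\alpha$,
\[
[Fe^{iN\varphi}]_m\le C(Nq)^m[F]_0+O_*(N^{m-1}).
\]
\end{enumerate}
\end{lemma}
\pf (1) Let $\phi$ be a test function. The trace theorem, followed by the Sobolev and H\"older inequalities in the plane, gives
\[
\|\phi(\cdot,z)\|_{L^2(|x|\le R/h)}\le Ch^{1/2-\alpha}\|\phi(\cdot,z)\|_{\dot H^{\alpha-1/2}(\R^2)}\le Ch^{1/2-\alpha}\|\phi\|_{\dot H^\alpha(\R^3)} .
\]
The first bound follows by duality. For the second, use $|k_3||k|^{-\alpha}\le|k_3|^{1-\alpha}$. This weight is at most $1$ for $|k_3|\ge1$, and it is square integrable near $0$. The Fourier transform in $z$ of a function supported in $[-R,R]$ is bounded by a constant times its $L^2$ norm.

(2) For $0\le m\le2$, apply $[U]_m\le(Nq)^m[U]_0+(Nq)^{m-2}[\Delta U]_0$ to $U=Fe^{iN\varphi}$, using
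\[
\Delta(Fe^{iN\varphi})=-N^2\big(|\nabla\varphi|^2F+O_*(N^{-1})\big)e^{iN\varphi}.
\]
This proves the estimate for all such $m$. Iterating the same identity five times gives
\[
Fe^{iN\varphi}=-N^{-2}\Delta(F_1e^{iN\varphi})+O_*(N^{-5})e^{iN\varphi},\qquad F_1=|\nabla\varphi|^{-2}F+O_*(N^{-1}),
\]
with no increase of supports. Estimate the first term by the case $m=2-\alpha$, and the second by (1). By (\ref{N}), $N^{-5}h^{1/2-\alpha}\le N^{-25/8}\le N^{-\alpha-1}$.\qed

Write $\PP V=V-\nabla\psi$, where $\psi=\Delta^{-1}\dv V$.

\begin{proposition}\label{stage}
There is $C_0$, independent of $\gamma$, with the following property. If $\tau$ is small and $h\le\eta^{C_0}$, there is a smooth divergence-free $\widetilde W$ on $\R^3\times[1/h,2/h]$, supported in $\Sigma$ and vanishing at both end times, such that $u=\PP V+\widetilde W$ satisfies
\[
\cE(u)=F+\nabla\Pi,\qquad\mathcal K\le C\eta,\qquad\sup_t\,[u-V]_0^2\le C\eta .
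\]
Outside $\Sigma$ we have $F=0$ and $\Pi=-\partial_t\psi+\frac12|\nabla\psi|^2$.
\end{proposition}
\pf The fields $v=v^\tau$, $w$, $\sigma$ and $s=\partial_zv$ are evaluated at $y$. Only finitely many error terms occur below. We take $C_0$ so large that each $O_*(h^{2/5})$ among them is at most $C\eta$, and that $O_*(h)$ is small compared with the numbers $k$ of Lemma \ref{pulse}.

\emph{Step 1: The mean flow.} Let hats denote the Fourier transform in the slow horizontal variable. Then
\[
\hat\psi(k,z)=-\frac1{2|k|}\int e^{-h|k||z-z'|}\,\widehat{\dv v}(k,z')\,dz' .
\]
So $\psi$ is a symbol. Differentiate in $z$, and use that the exponential is $1+O(h|k|)$ on $\Sigma$. Since $\dv v$ is even, $w=-\frac12\int{\rm sign}(z-z')\dv v\,dz'$. We obtain, on $\Sigma$,
\[
\nabla_x\psi=O_*(h),\qquad\partial_z\psi=-hw+O_*(h^2).
\]
In particular $[\nabla\psi]_0^2=h^2\int V\cdot\nabla\psi=O_*(h)$. Moreover,
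\begin{equation}\label{mean}
\cE(\PP V)-\nabla\big(-\partial_t\psi+\tfrac12|\nabla\psi|^2\big)=\partial_tV+(\PP V\cdot\nabla)V-(V\cdot\nabla)\nabla\psi=h(\partial_z\sigma,0)+O_*(h^2),
\end{equation}
and this expression is supported in $\Sigma$.

\emph{Step 2: The waves.} Fix $\rho\in C_c^\infty(\R^4)$, supported in the open ball of radius $2$, with $\sum_{j\in\mathbb Z^4}\rho(\cdot-j)^2=1$. Put $(\sigma_j,s_j)=\eta^3j$ and $\rho_j(y)=\rho\big(\eta^{-3}(\sigma,s)-j\big)$. Keep the indices for which $\rho_j\not\equiv0$ and $|\sigma_j|>2\eta^3$. Their number $J$ is at most $C\eta^{-14}$, and these $\rho_j$ are supported in the support of $\sigma$. With the sum taken over them,
\begin{equation}\label{tilde}
\tilde\sigma:=\sum\rho_j^2\sigma_j\quad\hbox{satisfies}\quad|\sigma-\tilde\sigma|\le6\eta^3 .
\end{equation}
Divide $[1/h,2/h]$ into \emph{cycles} of equal length $\Theta\in[3J/\eta,6J/\eta]$. Divide each cycle into $J$ equal \emph{slots}, one for each index.

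Consider a slot with index $j$ and midpoint $t_0$. Take the functions of Lemma \ref{pulse} for $(\sigma_j,s_j)$, evaluated at $(t-t_0,s(y))$. Let $\tilde b,\tilde{\mathsf r},\tilde\pi$ denote $b,\mathsf r,\pi$ multiplied by $\Theta^{1/2}\rho_j$. Put
\[
\varphi=k\big(e\cdot x-(t-t_0)\,e\cdot v\big),\qquad Y=\frac{\tilde b\times\xi}{|\xi|^2},\qquad W=h^{1/2}N^{-1}\curl(Y\sin N\varphi).
\]
This field vanishes near the ends of the slot, so different waves never interact. Since $\nabla\varphi=\xi+O_*(h)$,
\begin{equation}\label{W}
W=h^{1/2}\big(a\cos N\varphi+N^{-1}\curl Y\,\sin N\varphi\big),\qquad a=\nabla\varphi\times Y=\tilde b+O_*(h),\qquad a\cdot\nabla\varphi=0 .
\end{equation}

Let $M(y,t)=\frac12\tilde b_3(\tilde b_1,\tilde b_2)$ in each slot. For frozen $y$ it is $\Theta$-periodic in $t$, and by (\ref{amp}) its mean is $-\tilde\sigma(y)$. Define
\[
Z(y,t)=\int_{1/h}^t\big(M(y,t')+\tilde\sigma(y)\big)dt',\qquad W_c=h(-\partial_zZ,\dv_xZ),\qquad\widetilde W=W+W_c .
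\]
Then $Z$ is a symbol which vanishes at the ends of each cycle. The field $W_c$ is divergence free. Its horizontal part is $O_*(h)$ and its vertical part is $O_*(h^2)$. The bound on $[u-V]_0$ follows.

\emph{Step 3: The residual.} Put $U=\PP V+W_c$. On $\Sigma$ we have $U=(v,0)+O_*(h)$, with $U_3=O_*(h)$. All terms of $\cE(U)-\cE(\PP V)$ other than $\partial_tW_c$ are $O_*(h^2)$. Hence
\begin{equation}\label{corr}
\cE(U)-\cE(\PP V)=-h\big(\partial_z(M+\tilde\sigma),0\big)+O_*(h^2).
\end{equation}
Write $O_*^{\rm osc}(\epsilon)$ for a sum of terms $O_*(\epsilon)e^{inN\varphi}$, $n=\pm1,\pm2$, supported in the support of $\rho_j$. The phase satisfies $(\partial_t+U\cdot\nabla)\varphi=O_*(h)$. By (\ref{W}) and (\ref{amp}),
\begin{align}
(\partial_t+U\cdot\nabla)W+(W\cdot\nabla)U&=h^{1/2}(\tilde\pi\xi+\tilde{\mathsf r})\cos N\varphi+h^{1/2}O_*^{\rm osc}(hN+N^{-1})\nonumber\\
&=\nabla\big(h^{1/2}N^{-1}\tilde\pi\sin N\varphi\big)+h^{1/2}\tilde{\mathsf r}\cos N\varphi+O_*^{\rm osc}(h^{9/10}).\label{lin}
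\end{align}
Next, (\ref{W}) gives
\[
W\otimes W=\tfrac h2\,a\otimes a\,(1+\cos2N\varphi)+O_*(hN^{-2})+O_*^{\rm osc}(hN^{-1}).
\]
Because $a\cdot\nabla\varphi=0$, the divergence of the first term contains no factor $N$. Horizontal derivatives of symbols gain a factor $h$, so
\begin{equation}\label{nonlin}
\dv(W\otimes W)=h(\partial_zM,0)+\nabla\big(\tfrac h2\tilde b_3^2\big)+h\,\partial_zO_*(N^{-2})+O_*(h^2)+O_*^{\rm osc}(h).
\end{equation}
Adding (\ref{mean}), (\ref{corr}), (\ref{lin}) and (\ref{nonlin}), we get $\cE(u)=F+\nabla\Pi$, with $\Pi$ as stated and
\begin{equation}\label{F}
F=h^{1/2}\tilde{\mathsf r}\cos N\varphi+h\big(\partial_z(\sigma-\tilde\sigma),0\big)+h\,\partial_zO_*(N^{-2})+O_*(h^2)+O_*^{\rm osc}(h^{9/10}).
\end{equation}
Every term of (\ref{F}) is supported in $\Sigma$.

\emph{Step 4: The cost.} We estimate each contribution to (\ref{K}) by Lemma \ref{norms}. Recall that the time interval has length $1/h$, that $\mu=\eta^5h$, and that $\mu N^{2\alpha}=1$.

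Lemma \ref{layer}(2) gives $[\PP V]_\alpha\le[V]_\alpha\le C\eta^{-2}$. So $\PP V$ contributes at most $C\eta$, while $W_c$ contributes $O_*(h^2)$. By (\ref{tilde}), the second term of (\ref{F}) contributes at most $C\eta^{-5}\eta^6=C\eta$. The last three terms contribute $O_*(N^{-4})$, $O_*(h^{3-2\alpha})$ and $O_*(h^{4/5})$ respectively. Each of these is $O_*(h^{1/2})$.

There remain $W$ and the first term of (\ref{F}). In a slot with index $j$, Lemma \ref{norms}(2) gives
\[
\mu[W]_\alpha^2+\mu^{-1}[h^{1/2}\tilde{\mathsf r}\cos N\varphi]_{-\alpha}^2\le Ch\Theta\Big(q^{2\alpha}\sup_s|b|^2+q^{-2\alpha}\sup_s|\mathsf r|^2\Big)[\rho_j]_0^2+O_*(h^{9/5}).
\]
Now $[\rho_j]_0^2$ is the integral of $\rho_j^2$ in the slow space variables, and it varies by $O_*(h)$ during a cycle. A cycle lasts $h\Theta$ in slow time. Integrate using (\ref{cost}), and sum over the slots and the cycles. The total is at most
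\[
C\int\sum_j\rho_j^2\big(|\sigma_j\cdot s_j|+\eta|\sigma_j|\big)\,dy+O_*(h^{4/5}).
\]
On the support of $\rho_j$ we have $|\sigma_j\cdot s_j|\le|\sigma\cdot s|+C\eta^2$. By Lemma \ref{layer}(3), the total is at most $C\eta$.\qed

\noindent{\bf Proof of Proposition \ref{collapse}:} By (\ref{par}), we may fix $\gamma$ so small that $\kappa-\beta>C_0\gamma$. Then $h\le\eta^{C_0}$ and $\beta<2/5$. Apply Proposition \ref{stage} with $\tau=2^{-n}$ for all large $n$, and return to the original variables. We obtain a field $u_1=\PP V+\widetilde W$ on an interval $(0,\tau_0]$, where now $V=(v,0)$. It is continuous in $t$, and smooth on each closed dyadic interval. Since $\sum2^{-n\gamma}<\infty$,
\[
\cE(u_1)=F+\nabla\Pi,\qquad\int_0^{\tau_0}\big(\|u_1\|_{\dot H^\alpha}^2+\|F\|_{\dot H^{-\alpha}}^2\big)dt<\infty .
\]
As $t\to0$, we have $\|u_1-V\|_{L^2}\to0$ and $\|V\|_{L^2}^2\to E_0$. The supports of $V$, $\widetilde W$ and $F$ shrink to the origin, which we take to be $x_0$.

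It remains to cut off the potential flow. Let $\vartheta\in C_c^\infty(B)$ equal $1$ near the origin, and decrease $\tau_0$ so that these supports stay well inside $\{\vartheta=1\}$. Put
\[
\Psi=\curl(-\Delta)^{-1}V,\qquad u=\curl(\vartheta\Psi)+\widetilde W .
\]
Lemma \ref{layer} gives $\|V\|_{L^1}\le Ct^{1-\beta}$ and $\|\partial_tV\|_{L^1}\le Ct^{-\beta-\gamma}$. Away from the support of $V$, the potentials $\Psi$ and $\psi$ are convolutions of $V$ with smooth kernels that decay like the inverse square of the distance. As $\curl\Psi=\PP V$, it follows that $\|u-u_1\|_{H^2}\le Ct^{1-\beta}$. Likewise, $\cE(u)-F-\nabla(\vartheta\Pi)$ is supported in $B$, vanishes near the origin, and is bounded by $Ct^{-\beta-\gamma}$. This bound is square integrable in time, because $\beta+\gamma<1/2$. Hence
\begin{equation}\label{fin}
\int_0^{\tau_0}\big(\|u\|_{\dot H^\alpha}^2+\|\PP\cE(u)\|_{\dot H^{-\alpha}}^2\big)dt<\infty,\qquad\|u-V\|_{L^2}\to0\quad\hbox{as }t\to0 .
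\end{equation}
Mollifying $u$ in time, on sufficiently short intervals around the points $2^{-n}$, makes it smooth and preserves (\ref{fin}).

Finally, let $a=(E/E_0)^{1/2}$ and $\mathsf u(t)=-a\,u\big(a(T_*-t)\big)$. Then $\cE(\mathsf u)(t)=a^2\cE(u)(a(T_*-t))$. For $T_*$ small enough, the required bounds and limits follow from (\ref{fin}) and the properties of $V$.\qed

\end{document}
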